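\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\begin{document}

\title{On the domain of existence of $q$-real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{MO2}, S. Morier-Genoud and V. Ovsienko attached to every real number $x$ a Laurent series $[x]_q$. P. Etingof \cite{E} proved that this series converges for $|q|<2-\sqrt3$ and continues analytically to an explicit region. Etingof and Ovsienko \cite{EO} then showed that its radius of convergence is at least $R_*=\frac{3-\sqrt5}{2}$, the value for the golden ratio, and asked about the radius for typical $x$.

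We show that the worst case is the typical one. The radius equals $R_*$ for every $x$ whose continued fraction is normal, hence for almost every $x$. We also find the exact domain of existence of $[x]_q$ for almost every $x$: all $q$-real numbers continue to a common domain $\Omega$, and outside a null and meagre set of $x$, the boundary of $\Omega$ is a natural boundary.

Finally, we relate the equality case to runs of ones in the continued fraction of $x$. Unbounded runs are necessary for the radius to equal $R_*$, and runs of more than logarithmic length are sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every real number $x\ge1$ has a unique expansion into an infinite negative continued fraction
$$
x=[[c_1,c_2,\dots]]=c_1-\frac1{c_2-\frac1{c_3-\dots}},\qquad c_j\in\Z_{\ge2},
$$
with convergents $x_N=[[c_1,\dots,c_N]]$. Put $[n]_q=\frac{1-q^n}{1-q}$. Following Morier-Genoud and Ovsienko (\cite{MO1,MO2}), one deforms the convergents to the rational functions
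$$
[x_N]_q=[c_1]_q-\frac{q^{c_1-1}}{[c_2]_q-\dots\frac{q^{c_{N-1}-1}}{[c_N]_q}}=\frac{a_N(q)}{b_N(q)}.
$$
The numerators $a_N$ are called $q$-continuants. The $q$-adic limit of $[x_N]_q$ is the $q$-real number $[x]_q\in1+q\Z[[q]]$. Equivalently, with $a_0=1$,
\begin{equation}\label{seri}
\frac1{[x]_q}=\sum_{N\ge0}\frac{q^{C_N}}{a_N(q)a_{N+1}(q)},\qquad C_N:=\sum_{j=1}^N(c_j-1).
\end{equation}
The rule $[x+1]_q=q[x]_q+1$ defines $[x]_q$ for all $x\in\R$. Let $R(x)$ be the radius of convergence of $[x]_q$. It depends only on $x$ modulo $\Z$.

For the golden ratio $\varphi$ one has $R(\varphi)=R_*:=\frac{3-\sqrt5}2$, because of a branch point at $q_0:=-R_*$. It was conjectured in \cite{LMOV} that $R(x)\ge R_*$ for all $x$, and the rational case was settled in \cite{EGMS}. Etingof (\cite{E}, Theorems 1.1 and 1.2) proved that $R(x)\ge2-\sqrt3$ for all $x$, and that for $x\ge 1$ the function $[x]_q$ continues holomorphically, without zeros, to an explicit region $D\supset[0,1)$. He also constructed uncountably many $x$ with $R(x)\le R_*$. The inequality $R(x)\ge R_*$ was then proved in full by Etingof and Ovsienko (\cite{EO}).

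These lower bounds do not tell where a given $[x]_q$ actually becomes singular. In \cite{E}, Subsections 3.1 and 4.7, it is asked which $[x]_q$ extend meromorphically to $|q|<1$, and what the largest common domain of continuation is. The appendix of \cite{EO} asks for $R(x)$ when $x$ is typical, and notes that even the measure of the set where $R(x)=1$ is unknown. The experiments reported there, for rationals with denominator at most $500$, give a median radius of about $0.77$.

Let $\Sigma$ be the set of roots of all $q$-continuants, and let $\Omega$ be the connected component of $0$ in $\C\setminus\overline\Sigma$. The points of $\Sigma$ are poles of $q$-rationals. Hence $\Omega$ contains every domain around $0$ on which all $[x]_q$, $x\ge 1$, are holomorphic. In particular it contains $D$ and the disk $|q|<R_*$.

\begin{theorem}\label{ma1}
(i) The series \eqref{seri} converges absolutely on $\Omega$, uniformly in $x\ge1$ and in $q$ on compact sets. For every $x\ge1$, the function $[x]_q$ continues to a holomorphic function without zeros on $\Omega$.

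(ii) For all $x\in\R$ outside a set which is both Lebesgue null and meagre, $\partial\Omega$ is the natural boundary of $[x]_q$. Even a meromorphic continuation is impossible across any point of $\partial\Omega$.
\end{theorem}

The main point here is (ii). Part (i) is closely related to the work of Elzenaar (\cite{El}), who identifies the values of $q$-reals with the holomorphically moving limit set of a quasi-Fuchsian group; see Remark \ref{klein}. The closest precedent for (ii) is a theorem of Deroin and Dujardin (\cite{DD}): the stationary measures of a random walk on a family of M\"obius groups do not continue holomorphically beyond the stability locus. Our proof uses neither result.

Since $q_0\in\partial\Omega$, Theorem \ref{ma1} gives $R(x)=R_*$ for almost every $x$. It also shows that the set of $x$ for which $[x]_q$ converges, or merely extends meromorphically, in the unit disk is null and meagre. For the radius we can say which numbers are typical. Call $x$ \emph{normal} if every finite string occurs in its regular continued fraction with the frequency prescribed by the Gauss measure.

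\begin{theorem}\label{ma2}
If $x$ is normal, then $R(x)=R_*$.
\end{theorem}

What forces the equality $R(x)=R_*$ is the presence of long runs of ones.

\begin{theorem}\label{ma3}
Let $x=d_1+\frac1{d_2+\dots}=[d_1;d_2,\dots]>1$ be irrational, and let $\kappa_n$ be the largest number of consecutive ones among $d_1,\dots,d_n$.

(i) If $\kappa_n$ is bounded, then $R(x)>R_*$. The infimum of $R(x)$ over all $x$ with $\sup_n\kappa_n\le k$ equals
$$
R_*\Bigl(1+\frac{4\pi^2}{\sqrt5\,k^2}+O(k^{-3})\Bigr),\qquad k\to\infty.
$$

(ii) If $\limsup_n \kappa_n/\log(d_1+\dots+d_n)=\infty$, then $R(x)=R_*$.

(iii) The convergents of $x$ satisfy $\inf_NR(x_N)=R_*$ if and only if $\kappa_n$ is unbounded.
\end{theorem}

We expect that $R(x)=R_*$ whenever $\kappa_n$ is unbounded, but we have not proved this. The case left open is that of non-normal $x$ whose runs are unbounded but only logarithmically long.

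Section 2 collects the background. Theorem \ref{ma1} is proved in Section 3, by combining Montel's theorem with ergodicity of the modular group on pairs of real numbers. Section 4 contains a local analysis at $q_0$ and the proof of Theorem \ref{ma3}. In Section 5 we deduce Theorem \ref{ma2} from the fact that a $q$-analog of L\'evy's constant has radius of convergence at most $R_*$.

\section{Preliminaries}

Throughout, $C$ denotes a positive constant which may change from line to line.

\subsection{Basic properties}\label{basic}
The facts in this subsection come from \cite{MO1,MO2}; see also \cite{E}, Sections 2 and 8. The polynomials $a_N,b_N$ are coprime, have constant term $1$ for $N\ge 1$, and satisfy
\begin{equation}\label{rec}
u_N=[c_N]_qu_{N-1}-q^{c_{N-1}-1}u_{N-2}.
\end{equation}
Moreover, $b_N$ is the $q$-continuant of $(c_2,\dots,c_N)$. So $\Sigma$ is exactly the set of nonzero poles of $q$-rationals. It contains all roots of unity other than $1$, hence $\Omega$ lies in the unit disk.

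Let $\Gamma=PSL_2(\Z)$. For $q\ne0$ there is a representation $\rho_q$ of $\Gamma$ by M\"obius maps which sends $x\mapsto x+1$ to $z\mapsto qz+1$, and $x\mapsto-1/x$ to $z\mapsto-1/(qz)$. With $[\infty]_q=\infty$ we have
\begin{equation}\label{equiv}
[gx]_q=\rho_q(g)[x]_q,\qquad g\in\Gamma.
\end{equation}
The map $x\mapsto[x]_q$ is injective. In the $q$-adic topology it is continuous at irrational points and right-continuous at rational points.

The maps $x\mapsto x+1$ and $x\mapsto2-1/x$ correspond to
$$
T(z)=1+qz,\qquad F(z)=1+q-q/z,
$$
and $[c]_q-q^{c-1}/z=T^{c-2}F(z)$. Thus $x\ge1$ determines an infinite word $X_1X_2\dots=T^{c_1-2}FT^{c_2-2}F\dots$. Both letters are $q$-adic contractions of $1+q\Z[[q]]$, so
\begin{equation}\label{word}
[x]_q=\lim_{n\to\infty}X_1\cdots X_n(z)\quad\text{for every }z\in1+q\Z[[q]].
\end{equation}
If $x\ge 1$ is rational, $[x]_q$ is the value of a finite word at $z=1$.

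\subsection{An invariant disk}
The next lemma recovers the bound of \cite{EGMS,EO}, together with the information on the circle $|q|=R_*$ that we need. The use of two-letter words is borrowed from \cite{E}, Subsection 4.7.

\begin{lemma}\label{disk}
If $|q|\le R_*$ and $x\ge1$ is rational, then $|[x]_q-1|\le\varphi^{-1}$. The domain $\Omega$ contains every $q\ne q_0$ with $|q|\le R_*$.
\end{lemma}

\begin{proof}
In the coordinate $y=z-1$ we have $T(y)=q(1+y)$ and $F(y)=qy/(1+y)$. Since $R_*=\varphi^{-2}=1-\varphi^{-1}$ and $1+\varphi^{-1}=\varphi$, both maps preserve the disk $|y|\le\varphi^{-1}$ when $|q|\le R_*$. This gives the first claim.

A point $y$ of this disk can be sent to the boundary only if $|q|=R_*$ and $y=\pm\varphi^{-1}$, and then its image is a real multiple of $q$. So if $q\ne\pm R_*$, each of the four two-letter words maps the closed disk into its interior. This persists for nearby $q$, and there all words are finite at $z=1$. Hence $q\notin\overline\Sigma$. Finally, $R_*\in D\subset\Omega$ by \cite{E}, Theorem 1.1.
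\end{proof}

\subsection{Regular continued fractions}
Put $\Delta=1-q+q^2$ and $s=q/\Delta$, and introduce the coordinate
$$
w=\frac{1-q+qz}{\Delta}=1+s(z-q).
$$
In this coordinate $T$ is still given by $T(w)=1+qw$. Define
$$
P(w)=1+\frac sw,\qquad M_d(w)=T^{d-1}P(w)=[d]_q+\frac{sq^{d-1}}w .
$$
For irrational $x>1$, let $w_x\in1+q\Z[[q]]$ be the value of $w$ at $z=[x]_q$. The following lemma is a form of Jouteur's extension of \eqref{equiv} to $PGL_2(\Z)$ (\cite{J}).

\begin{lemma}\label{regular}
If $x>1$ is irrational and $d\ge1$ is an integer, then $w_{d+1/x}=M_d(w_x)$.
\end{lemma}

\begin{proof}
The involution $J(z)=q+\Delta/(z-q)$ preserves $1+q\Z[[q]]$, and
$$
JT(z)=FJ(z)=q+\frac{\Delta}{qz+1-q}.
$$
So conjugation by $J$ exchanges $T$ and $F$. At $q=1$ this shows that the word of $x/(x-1)$ is the word of $x$ with the two letters exchanged. By \eqref{word}, $[x/(x-1)]_q=J[x]_q$. Replacing $x$ by $x+1$, we get $[1+1/x]_q=JT[x]_q$. In the coordinate $w$ we have $J(w)=1+qs/(w-1)$, so $JT=P$.
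\end{proof}

\section{The function $[x]_q$ for $q\in\Omega$}

\subsection{Normal families}
Normality of meromorphic functions refers to the spherical metric.

\begin{lemma}\label{normal}
Let $U\subset\C\setminus\{0\}$ be a domain. If $U\cap\Sigma=\emptyset$, then the $q$-rationals form a normal family on $U$. Conversely, if the $[x]_q$ with rational $x$ in some open interval form a normal family on $U$, then $U\cap\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
Let $q\notin\Sigma\cup\{0\}$. Since $\Gamma$ is transitive on $\Q\cup\{\infty\}$, \eqref{equiv} shows that the values $[x]_q$, $x\in\Q\cup\{\infty\}$, are pairwise distinct. So $[x]_q$ omits $0,1,\infty$ for $x\ne0,1,\infty$, and Montel's theorem applies.

For the converse, finitely many $\Gamma$-translates of the interval cover $\R\cup\{\infty\}$. Hence all $q$-rationals form a normal family on $U$. The functions $[n]_q$ are not normal near any point of the unit circle, so $U$ does not meet this circle. Suppose $[x]_q$ has a pole $q_1\in U$. Let $n\to+\infty$ if $|q_1|<1$, and $n\to-\infty$ otherwise. Then $[x+n]_q=q^n[x]_q+[n]_q$ tends to $\frac1{1-q}$ on a punctured neighborhood of $q_1$, but equals $\infty$ at $q_1$. This contradicts normality.
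\end{proof}

\subsection{Proof of Theorem \ref{ma1}(i)}\label{proofi}
For rational $x\ge1$, the functions $[x]_q$ are holomorphic and nonzero on $\Omega$, and equal $1$ at $q=0$. By Lemmas \ref{disk} and \ref{normal} they form a normal family on $\Omega$. By Hurwitz's theorem their limits have neither zeros nor poles. Hence these functions and their reciprocals are locally uniformly bounded on $\Omega$.

Let $\Omega'\Subset\Omega$ be a smoothly bounded domain containing $0$, and let $G>0$ be its Green function with pole at $0$. For $N\ge1$, the $N$-th term of \eqref{seri} is $1/[x_{N+1}]_q-1/[x_N]_q$. So it is bounded on $\Omega'$ by a constant $C$ independent of $x$ and $N$. It vanishes at $0$ to order $C_N\ge N$, and the maximum principle gives
$$
\left|\frac{q^{C_N}}{a_N(q)a_{N+1}(q)}\right|\le Ce^{-C_NG(q)},\qquad q\in\Omega'.
$$
This proves the convergence. The two-sided bounds on $[x_N]_q$ pass to the limit, which completes the proof. \qed

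\smallskip
Thus all $[x]_q$, $x\in\R$, are holomorphic on $\Omega\setminus\{0\}$ and satisfy \eqref{equiv} there. By Vitali's theorem, the continuity properties in Subsection \ref{basic} also hold for locally uniform convergence on $\Omega\setminus\{0\}$.

\subsection{Proof of Theorem \ref{ma1}(ii)}
Let $B$ be an open disk meeting $\partial\Omega$, with $0\notin\overline B$, and let $B_0\subset B\cap\Omega$ be a smaller disk. Since $\partial\Omega\subset\overline\Sigma$, the disk $B$ meets $\Sigma$.

Let $\mathcal X_M$ be the set of irrational $x$ for which the restriction of $[x]_q$ to $B_0$ extends to a meromorphic function $f_x$ on $B$ with spherical derivative at most $M$. Put $\mathcal X=\bigcup_{M\in\Z_{\ge 1}}\mathcal X_M$. If $x$ is irrational and $[x]_q$ continues meromorphically across a point of $\partial\Omega$, then $x\in\mathcal X$ for some $B,B_0$ with rational centers and radii. So it suffices to show that $\mathcal X$ is meagre and null.

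By Marty's criterion the functions $f_x$, $x\in\mathcal X_M$, form a normal family. Hence $\mathcal X_M$ is closed in $\R\setminus\Q$, and $f_x$ depends continuously on $x\in\mathcal X_M$. In particular, $\mathcal X$ is a Borel set. It is $\Gamma$-invariant, and $f_{gx}(q)=\rho_q(g)f_x(q)$. We will use the following observation twice.

\smallskip
$(*)$ \emph{Let $U\subset B$ be a domain meeting $B_0$. Suppose the $f_x$ form a normal family on $U$ as $x$ ranges over a subset of $\mathcal X$ which is dense in an open interval. Then $U\cap\Sigma=\emptyset$.}
\smallskip

Indeed, let $y$ be a rational point of the interval, and let $x$ tend to $y$ from the right within this subset. Then $f_x\to[y]_q$ on $B_0$, hence on $U$. So the functions $[y]_q$ lie in the closure of a normal family, and Lemma \ref{normal} applies.

Taking $U=B$ in $(*)$, we see that each $\mathcal X_M$ is nowhere dense. Thus $\mathcal X$ is meagre.

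Now suppose that $\mathcal X$ has positive measure. The diagonal action of $\Gamma$ on $\R\times\R$ is ergodic for Lebesgue measure; this is equivalent to ergodicity of the geodesic flow on the modular surface (\cite{EW}, Chapter 9). In particular, $\mathcal X$ has full measure. For distinct $x,y\in\mathcal X$ put
$$
Z(x,y)=\{q\in B: f_x(q)=f_y(q)\}.
$$
Since $[x]_q\ne[y]_q$, this is a closed discrete subset of $B$. Also $Z(gx,gy)=Z(x,y)$ for $g\in\Gamma$. For a closed disk in $B$, the condition that $Z(x,y)$ meets it is closed on each $\mathcal X_M\times\mathcal X_M$. So this condition is measurable, and it holds on a set of zero or full measure. A closed subset of $B$ is determined by which closed disks with rational center and radius it meets. Hence there is a single discrete set $Z$ with $Z(x,y)=Z$ for almost all $(x,y)$.

By Fubini's theorem there are $y_1,y_2,y_3\in\mathcal X$ such that $Z(y_i,y_j)=Z$ for $i\ne j$, and $Z(x,y_i)=Z$ for almost all $x$. For these $x$, the cross-ratio of $f_x,f_{y_1},f_{y_2},f_{y_3}$ omits $0,1,\infty$ on the domain $B\setminus Z$. By Montel's theorem these $f_x$ form a normal family there, and $(*)$ gives $\Sigma\cap B\subset Z$.

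Pick $q_1\in\Sigma\cap B$. Since $q_1\in Z$, the value $f_x(q_1)$ is the same for almost all $x$. This value is therefore fixed by $\rho_{q_1}(\Gamma)$. But $z\mapsto qz+1$ and $z\mapsto-1/(qz)$ have a common fixed point only if $q^2-q+1=0$. So $|q_1|=1$, and $q_1$ is an accumulation point of roots of unity, which lie in $\Sigma$. This contradicts the discreteness of $Z$. \qed

\begin{remark}\label{klein}
For $0<|q|<1$, the representation $\rho_q$ is faithful exactly when $q\notin\Sigma$ (\cite{MOV}). By Sullivan's theorem (\cite{Su}), a nontrivial holomorphic family of faithful representations of $\Gamma$ consists of discrete groups. Hence $\Omega\setminus\{0\}$ is, up to the sign of $q$, the bounded component of the deformation space $\mathcal Q$ studied in \cite{El}. This component is a punctured disk (\cite{El}, Theorem 1.1), so $\Omega$ is simply connected. We will not use this.
\end{remark}

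\section{Behavior of $[x]_q$ near $q=-R_*$}

\subsection{Finite fractions}
For a string $\mathbf d=(d_1,\dots,d_n)$ of positive integers put
$$
w(\mathbf d)=M_{d_1}\cdots M_{d_n}\Bigl(\frac1{1-q}\Bigr).
$$
By Lemma \ref{regular}, if the regular continued fraction of $x$ begins with $\mathbf d$, then
\begin{equation}\label{cong}
w_x\equiv w(\mathbf d)\pmod{q^{n+1}},
\end{equation}
and $w_x\to w(\mathbf d)$ $q$-adically as $d_{n+1}\to\infty$.

\begin{lemma}\label{wbound}
The functions $w_x$ and $w(\mathbf d)$ are holomorphic and nonzero on $\Omega$, and locally uniformly bounded there. On $|q|<R_*$, they and their reciprocals are bounded by an absolute constant.
\end{lemma}

\begin{proof}
Holomorphy and local boundedness follow from Subsection \ref{proofi} and Vitali's theorem. The family is preserved by $P$, so its members have no zeros. The last claim follows from $\Delta w_x=1+q([x]_q-1)$ and Lemma \ref{disk}.
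\end{proof}

\subsection{Resonances}
Near $q_0$ write $q=q(\theta)$, where
$$
q+q^{-1}=-3+4\sin^2\theta,\qquad\text{that is,}\qquad s=-\frac1{4\cos^2\theta}.
$$
The function $q(\theta)$ is even and holomorphic near $0$, and $\log(q/q_0)=\frac4{\sqrt5}\theta^2+O(\theta^4)$. Put
$$
t=\pi/\theta,\qquad\beta=4\pi^2/\sqrt5.
$$
If $|\im t|\le12$, then $\log(|q|/R_*)=\beta|t|^{-2}+O(|t|^{-4})$. So for such $t$ with $|t|$ large,
\begin{equation}\label{modulus}
\frac{\beta}{(|t|+1)^2}\le\log\frac{|q|}{R_*}\le\frac\beta{(|t|-1)^2}.
\end{equation}

In the coordinate $W=1/(2w-1)$ we have
\begin{equation}\label{Wcoord}
P(W)=\frac{W+1}{1-W\tan^2\theta},\qquad T(W)=\frac{W}{(1+q)W+q}.
\end{equation}
At $\theta=0$, in the coordinate $\xi=W-\varphi^{-1}$, these maps become
$$
P(\xi)=\xi+1,\qquad T(\xi)=1+1/\xi.
$$
So $T$ and $P$ have exchanged the roles they play at $q=1$. This is Dyer's outer automorphism of $PGL_2(\Z)$; compare \cite{TU}.

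Let $V_+$ and $V_-$ be the closed disks whose diameters in the coordinate $\xi$ are $[\frac12,5]$ and $[-3,\frac13]$. We regard them as subsets of the $w$-sphere; they do not depend on $q$. The points $w=0$ and $w=\infty$ have $\xi=-\varphi$ and $\xi=-\varphi^{-1}$, so they are interior to $V_-$. The point $w=\frac1{1-q_0}$ has $\xi=\varphi$, so it is interior to $V_+$.

For $w\in V_+\cup V_-$ and small $\theta$, put
$$
\psi(w)=\arctan\frac{\tan\theta}{2w-1}.
$$
Since $|W|\le5+\varphi^{-1}<6$ on these disks, $|\psi(w)|\le6|\theta|$. By \eqref{Wcoord} and the addition formula for the tangent, for $w_\pm\in V_\pm$ and small $\theta\ne0$ we have
\begin{equation}\label{quant}
P^k(w_+)=w_-\iff k\theta+\psi(w_+)-\psi(w_-)\in\pi\Z.
\end{equation}
Call $\theta$ \emph{$k$-resonant} if $P^k(V_+)$ meets $V_-$.

\begin{lemma}\label{res}
There are $\varepsilon>0$ and closed disks $V'_\pm$ in the interior of $V_\pm$ such that the following holds for $|\theta|\le\varepsilon$.

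(a) $T(\CP\setminus V_-)\subset V_+'$ and $T^{-1}(\CP\setminus V_+)\subset V'_-$.

(b) If $\theta$ is $k$-resonant for some $k\ge0$, then $\theta\ne0$, $|\im t|\le12$ and $|t|\le k+12$.
\end{lemma}

\begin{proof}
At $\theta=0$ the two images in (a) are the disks with $\xi$-diameters $(\frac23,4)$ and $(-2,\frac14)$. So (a) follows by continuity.

The value $\theta=0$ is never resonant. By continuity, a small $\theta$ is not $k$-resonant for any $k\le12$. If it is $k$-resonant with $k>12$, then \eqref{quant} gives $|k-jt|\le12$ for some integer $j$, which must be nonzero. This implies (b).
\end{proof}

Fix $\varepsilon$ so small that, in addition, $t_0:=\pi/\varepsilon\ge100$, and that \eqref{modulus}, \eqref{quant}, the bound on $\psi$ and the inclusion $\frac1{1-q}\in V_+$ are valid for $|\theta|\le\varepsilon$. By Lemma \ref{disk} we may fix $r_0\in(R_*,\frac12)$ such that
\begin{equation}\label{cover}
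\{|q|\le r_0\}\subset\Omega\cup\{q(\theta):|\theta|<\varepsilon\}.
\end{equation}

A \emph{block} of a word in $T,P$ is a maximal subword of the form $P^k$. In the word $M_{d_1}\cdots M_{d_n}$, a maximal run of $k$ ones gives a block of length $k+1$, or of length $k$ if the run starts at $d_1$. All other blocks have length $1$. Applying Lemma \ref{res}(a) once for each letter $T$, we obtain the following.

\begin{corollary}\label{ping}
Let $Y$ be a word in $T,P$. Suppose that $|\theta|\le\varepsilon$, and that $\theta$ is not $k$-resonant for any block length $k$ of $Y$. Then $Y(V_+)\cap V_-=\emptyset$. If the leftmost letter of $Y$ is $T$, then $Y(V_+)\subset V'_+$. If the rightmost letter is $T$, then $Y^{-1}(V_-)\subset V'_-$.
\end{corollary}

\subsection{Proof of Theorem \ref{ma3}(i)}
Let $\mathbf d$ have at most $k$ consecutive ones, so that its blocks have length at most $k+1$. Let
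$$
r<\min\bigl(r_0,\;R_*e^{\beta/(k+14)^2}\bigr).
$$
If $|\theta|<\varepsilon$ and $|q(\theta)|\le r$, then Lemma \ref{res}(b) and \eqref{modulus} show that Corollary \ref{ping} applies. Hence $w(\mathbf d)\notin V_-$, so $w(\mathbf d)$ is bounded by an absolute constant. By \eqref{cover}, the rest of the disk $|q|\le r$ is a compact subset of $\Omega$. So all such $w(\mathbf d)$ are uniformly bounded on $|q|\le r$. By \eqref{cong} and Vitali's theorem, the $w_x$ with $\sup\kappa_n\le k$ are holomorphic and uniformly bounded on $|q|<r$. Thus
$$
R(x)\ge\min\bigl(r_0,\;R_*e^{\beta/(k+14)^2}\bigr)>R_*.
$$

For the opposite bound, let $y=[2;2,2,\dots]$, and let the expansion of $x$ consist of $k$ ones followed by twos, so that $w_x=P^k(w_y)$. By what we just proved and Corollary \ref{ping}, $w_y$ is holomorphic on a disk of radius greater than $R_*$, and $w_y\in V_+$ for small $\theta$. It is real for real $\theta$. So for large $k$ the equation $k\theta+\psi(w_y)=\pi$ has a solution with $0<\theta\le\pi/(k-6)$. Since $\psi(\infty)=0$, \eqref{quant} shows that this is a pole of $w_x$. By \eqref{modulus}, $R(x)\le R_*e^{\beta/(k-7)^2}$. The two bounds give the stated asymptotics. \qed

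\subsection{Proof of Theorem \ref{ma3}(ii)}
Suppose $R(x)>R_*$. Then $w_x$ is holomorphic and bounded on $|\theta|<\varepsilon_x$ for some $\varepsilon_x\le\varepsilon$. Put $S_n=d_1+\dots+d_n$, and consider a maximal run $d_{n+1}=\dots=d_{n+k}=1$ with $n\ge1$. It suffices to prove that $k=O(\log S_{n+k})$ with a constant depending only on $x$. Indeed, $S_{n+k}=S_n+k$, so this gives $k=O(\log S_n)$, and hence $\kappa_n=O(\log S_n)$.

The word of $x$ in $T,P$ begins with $XP^{k+1}T$, where $X$ ends with $T$. Put
$$
w_+=(XP^{k+1})^{-1}(w_x),\qquad w_-=X^{-1}(\infty).
$$
Represent $T$ and $P$ by the matrices $\left(\begin{smallmatrix}q&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&s\\1&0\end{smallmatrix}\right)$. For $Y=X$ and $Y=XP^{k+1}$, let
$$
\Pi_Y=Y^{-1}\begin{pmatrix}0&w_x\\0&1\end{pmatrix}Y.
$$
This is the projector whose image and kernel are the lines $Y^{-1}(w_x)$ and $Y^{-1}(\infty)$. It is an even holomorphic function on $|\theta|<\varepsilon_x$. Since $Y$ has at most $S_{n+k}$ letters, $\log\|\Pi_Y\|\le H:=C_xS_{n+k}$, where $C_x\ge 1$ depends only on $x$.

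The region $\{|\theta|<\varepsilon_x,\ \im t>12\}$ is connected, has no resonant points, and contains points with $|q|<R_*$. At those points, $w_+$ is the limit of the finite fractions $w(d_{n+k+1},\dots,d_N)$. By Corollary \ref{ping} and Vitali's theorem, throughout this region
$$
w_\pm\in V'_\pm,\qquad P^{k+1}(w_+)\notin V_-,\qquad P^{-k-1}(w_-)\notin V_+.
$$
So the angle between the image and the kernel of $\Pi_Y$ is bounded below. Hence $\log\|\Pi_Y\|\le H_0$ whenever $|\im t|>12$, with an absolute constant $H_0\ge 0$. By continuity, $w_\pm\in V_\pm'$ at $\theta=0$ as well.

Now put $t_1=2\pi/\varepsilon_x$ and $\alpha=\pi/39$. On the half-strip $\re t\ge t_1$, $|\im t|\le13$, the function $\log\|\Pi_Y\|$ is subharmonic and at most $H$, and it is at most $H_0$ on the horizontal sides. The Phragm\'en--Lindel\"of principle gives
$$
\log\|\Pi_Y\|\le H_0+2He^{-\alpha(\re t-t_1)}\cos(\alpha\im t).
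$$
By evenness, $\log\|\Pi_Y\|\le H_0+1$ on the whole disk $|\theta|\le\pi/t_2$, where
$$
t_2=t_1+13+\alpha^{-1}\log(2H).
$$
The Schwarz lemma gives $\|\Pi_Y(\theta)-\Pi_Y(0)\|\le Ct_2|\theta|$ on this disk. Thus there is an absolute constant $\delta>0$ such that $w_\pm\in V_\pm$ for all $|\theta|\le\delta/t_2$.

On the interval $0\le\theta\le\delta/t_2$, the function $(k+1)\theta+\psi(w_+)-\psi(w_-)$ is real and continuous, vanishes at $0$, and is at least $(k-11)\theta$. It never equals $\pi$, since by \eqref{quant} this would give a pole of $w_x$. Therefore $k<11+\pi t_2/\delta=O(\log S_{n+k})$. \qed

\subsection{Proof of Theorem \ref{ma3}(iii)}
The two expansions of $x$ are related by Hirzebruch's formula
$$
(c_1,c_2,\dots)=(d_1+1,2^{(d_2-1)},d_3+2,2^{(d_4-1)},d_5+2,\dots),
$$
where $2^{(m)}$ stands for $m$ twos. So a bound on the runs of ones in $(d_j)$ is equivalent to a bound on the runs of threes in $(c_j)$.

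Suppose the runs are bounded. The series $[x_N]_q$ is the $q$-adic limit, as $m\to\infty$, of $[y]_q$ with $y=[[c_1,\dots,c_{N-1},c_N+1,2^{(m)},4,4,\dots]]$. The runs of these $y$ are bounded independently of $N$ and $m$. By the proof of (i), the $[y]_q$ are uniformly bounded on a disk of radius greater than $R_*$. Hence $\inf_NR(x_N)>R_*$.

Conversely, suppose no $b_N$, $N\ge 1$, vanishes on $|q|<r$, where $R_*<r<1$. Put $h_N=b_N/b_{N-1}$. If $N\ge3$ and $c_{N-1}=c_N=3$, then $h_N=[3]_q-q^2/h_{N-1}$ by \eqref{rec}. So $h_N/[3]_q$ omits $0$ and $\infty$ on this disk, and takes the value $1$ exactly at $q=0$. By Montel's theorem these functions form a normal family on the punctured disk. No sequence of them tends to $\infty$, by the maximum principle for their reciprocals. So they are locally uniformly bounded on $|q|<r$. If there were arbitrarily long runs of threes, then along their ends $h_N$ would tend $q$-adically to $[[3,3,\dots]]_q=[1+\varphi]_q$. This would give $R(\varphi)\ge r$, which is false. \qed

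\section{The radius of convergence for normal numbers}

\subsection{The $q$-deformed L\'evy constant}
Let $\Prob$ and $\Ex$ refer to the stationary sequence of partial quotients $d_1,d_2,\dots$ defined by the Gauss measure. We use three classical facts (\cite{EW}, Chapter 3). First, $\Ex d_1=\infty$. Second, the probability that $k$ given consecutive digits are ones is $\asymp e^{-hk}$, where $h=2\log\varphi$. Third, $\Prob(\mathcal A\cap\mathcal B)\asymp\Prob(\mathcal A)\Prob(\mathcal B)$, with absolute constants, if $\mathcal A$ depends on $d_1,\dots,d_n$ and $\mathcal B$ on the later digits.

Write $\langle f\rangle_m$ for the coefficient of $q^m$ in $f$. By \eqref{cong} and Lemma \ref{wbound}, $\langle\log w_x\rangle_m$ is a bounded function of $d_1,\dots,d_m$. Define
$$
L(q)=\sum_{m\ge1}\ell_mq^m,\qquad\ell_m=\Ex\langle\log w_x\rangle_m .
$$
This is a $q$-analog of L\'evy's constant $\Ex\log x$. We will show that $L$ diverges for $|q|>R_*$, and that a single normal $x$ with $R(x)>R_*$ would make it converge on a larger disk.

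Put
$$
A_d=\begin{pmatrix}[d]_q&sq^{d-1}\\1&0\end{pmatrix},\qquad\mathbf e=\binom1{1-q},\qquad K(d_1,\dots,d_n)=(1,0)A_{d_1}\cdots A_{d_n}\mathbf e .
$$
The second coordinate of $A_{d_1}\cdots A_{d_n}\mathbf e$ is $K(d_2,\dots,d_n)$, so
\begin{equation}\label{prod}
K(d_1,\dots,d_n)=\prod_{j=1}^nw(d_j,\dots,d_n).
\end{equation}
For $|q|\le\frac12$ we have $\|A_d\|\le C$ and $|\det A_d|\asymp|q|^d$, uniformly in $d$. Thus $K=K(d_1,\dots,d_n)$ satisfies $|K|\le C^n$ there, and $K(0)=1$. By Jensen's formula, $K$ has $O(n)$ zeros in $|q|\le r_0$, and the mean of $|\log|K||$ on any circle $|q|=r\le r_0$ is $O(n)$. Taking the coefficient of $q^m$ in the Poisson--Jensen formula, we get
\begin{equation}\label{PJ}
m\langle\log K\rangle_m=-\sum_{K(\zeta)=0,\ |\zeta|<r}\zeta^{-m}+O(nmr^{-m}),\qquad R_*<r\le r_0.
\end{equation}
Here zeros are counted with multiplicity, and the implied constant is absolute.

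\subsection{Zeros near $q_0$}
The terms of the sum in \eqref{PJ} could cancel. The next lemma shows that a non-real zero close to $q_0$ requires two long runs of ones, while one long run already produces a real zero.

Let $k_1\ge k_2$ be the lengths of the two longest blocks of $M_{d_1}\cdots M_{d_n}$, with $k_2=0$ if there is only one block.

\begin{lemma}\label{zeros}
(a) Every zero of $K(d_1,\dots,d_n)$ in $|q|<r_0$ has the form $q(\theta)$ with $|\im t|\le12$ and $t_0<|t|\le k_1+12$.

(b) If such a zero has $|t|\ge\frac32(k_2+t_0)$, then $t$ is real.

(c) If $k_1\ge2(k_2+t_0)$, there is a zero $q(\theta)$ with real $t\ge k_1-12$.
\end{lemma}

\begin{proof}
The vector $A_{d_1}\cdots A_{d_n}\mathbf e$ does not vanish, so the zeros of $K$ are the points where $w(d_1,\dots,d_n)=0$. Now (a) follows from Lemma \ref{wbound}, \eqref{cover}, Corollary \ref{ping} and Lemma \ref{res}(b).

Write the word as $XP^{k_1}X'$, where $P^{k_1}$ is a longest block, and put $\theta_0=\pi/(k_2+t_0)$. For $|\theta|\le\theta_0$, Corollary \ref{ping} applies to $X$ and $X'$. Hence $w_+=X'(\frac1{1-q})\in V_+$ and $w_-=X^{-1}(0)\in V_-$; this is also true if one of the words is empty. The function $g(\theta)=\psi(w_+)-\psi(w_-)$ is holomorphic on this disk, is real on the real axis, and satisfies $|g(\theta)|\le12|\theta|$. By \eqref{quant}, a point $\theta\ne0$ of the disk gives a zero of $K$ exactly when
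$$
k_1\theta+g(\theta)\in\pi\Z.
$$

For $|\theta|\le\frac23\theta_0$, Cauchy's estimate gives $|g'|\le36$, so $|\im g(\theta)|\le36|\im\theta|$. In the situation of (b) we have $k_1\ge|t|-12>36$, which forces $\im\theta=0$. In the situation of (c), the function $k_1\theta+g(\theta)$ takes the value $\pi$ on the interval $0<\theta\le\pi/(k_1-12)$.
\end{proof}

\begin{proposition}\label{levy}
The radius of convergence of $L$ is at most $R_*$.
\end{proposition}

\begin{proof}
Let $k$ be a large integer, and put
$$
m=\lceil hk^3/(2\beta)\rceil,\qquad n=\lceil e^{hk/10}\rceil,\qquad\sigma(\nu)=\Ex\sum_\zeta(q_0/\zeta)^m,
$$
where $\zeta$ runs over the zeros of $K(d_1,\dots,d_\nu)$ in $|q|<r_0$. The number $\sigma(\nu)$ is real. By \eqref{cong}, \eqref{prod} and stationarity,
$$
\Ex\langle\log K(d_1,\dots,d_n)\rangle_m-\Ex\langle\log K(d_1,\dots,d_m)\rangle_m=(n-m)\ell_m.
$$
Hence \eqref{PJ} gives
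\begin{equation}\label{diff}
(n-m)\,m\,q_0^m\ell_m=\sigma(m)-\sigma(n)+O\bigl(nm(R_*/r_0)^m\bigr).
\end{equation}
For strings of length $\nu$ we have
$$
\Prob(k_1\ge j)\le C\nu e^{-hj},\qquad\Prob(k_2\ge j)\le C\nu^2e^{-2hj}.
$$
Also, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
ah\tau+\beta m/\tau^2\ge\tfrac32a^{2/3}hk\qquad(a,\tau>0).
\end{equation}

First consider $\sigma(m)$. By Lemma \ref{zeros}(a), \eqref{modulus} and \eqref{amgm} with $a=1$,
$$
|\sigma(m)|\le Cm^2\sum_{j\le m}e^{-hj-\beta m/(j+13)^2}\le Cm^3e^{-1.5hk}.
$$

Next consider the zeros with non-real $t$ in $\sigma(n)$. Put $\tau_j=\frac32(j+t_0)+1$. By Lemma \ref{zeros}(b), the absolute value of their contribution is at most
$$
Cn^3\sum_{j\ge0}e^{-\frac43h\tau_j-\beta m/\tau_j^2}\le Cn^3e^{-1.74hk}\le Ce^{-1.44hk}.
$$
Here we used \eqref{amgm} with $a=\frac54$, for which $\frac32a^{2/3}>1.74$. The remaining factor $e^{-h\tau_j/12}$ is summable.

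The zeros with real $t$ are negative, so they contribute positive terms. For $1\le i\le n-k$, consider the event that $(d_i,\dots,d_{i+k})=(2,1,\dots,1,2)$ and all other runs of ones in $d_1,\dots,d_n$ are shorter than $k/4$. These events are disjoint. Since $ne^{-hk/4}\to0$, each has probability at least $C^{-1}e^{-hk}$. On each of them $k_1=k$ and $k_2\le k/4+1$. So by Lemma \ref{zeros}(c) and \eqref{modulus}, the zeros with real $t$ contribute at least
$$
C^{-1}(n-k)e^{-hk-\beta m/(k-13)^2}\ge C^{-1}e^{-1.4hk}.
$$

Altogether, $\sigma(n)-\sigma(m)\ge C^{-1}e^{-1.4hk}$ for large $k$. Since $m\asymp k^3$, the error term in \eqref{diff} is negligible. We obtain $|\ell_m|R_*^m\ge\exp(-Cm^{1/3})$ for infinitely many $m$.
\end{proof}

\subsection{Proof of Theorem \ref{ma2}}
Suppose that $x=[d_1;d_2,\dots]>1$ is normal and $R(x)>R_*$. Choose radii
$$
R_*<r_3<r_2<r_1<r<\min(R(x),r_0),\qquad r_1=\sqrt{rR_*}.
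$$
Constants may now depend on $x$ and on these radii. Put $K_n=K(d_2,\dots,d_n)$ and $S_n=d_1+\dots+d_n$. We will show that, along a subsequence, $K_n$ has only $o(n)$ zeros in $|q|\le r_3$. The argument is in the spirit of Ostrowski's overconvergence theorem, with large partial quotients in the role of gaps.

Let $w_j$ denote $w_y$ for $y=[d_j;d_{j+1},\dots]$. By Lemma \ref{regular},
$$
v_n:=(A_{d_1}\cdots A_{d_n})^{-1}\binom{w_x}1=\frac1{w_2\cdots w_{n+1}}\binom{w_{n+1}}1 .
$$
The first expression is holomorphic on $0<|q|\le r$, and has norm at most $C^nr^{-S_n}$ on $|q|=r$. By Lemma \ref{wbound}, the second is holomorphic with norm at most $C^n$ on $|q|<R_*$. It equals $\binom11$ at $q=0$. So $v_n$ is holomorphic on $|q|\le r$, and the three circles theorem gives
\begin{equation}\label{three}
\|v_n\|\le C^nr^{-S_n/2},\qquad|q|\le r_1.
\end{equation}

For $1\le l<n$ put $u=(u_1,u_2)=(0,1)A_{d_1}\cdots A_{d_l}$ and $A=A_{d_{l+1}}\cdots A_{d_n}$. Then $uv_l=1$, $uA\mathbf e=K_n$ and $v_l=Av_n$. Therefore
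$$
K_nv_l-A\mathbf e=(uA\mathbf e)v_l-(uv_l)A\mathbf e=\det A\cdot\det(v_n,\mathbf e)\binom{u_2}{-u_1},
$$
and hence
\begin{equation}\label{key}
\|K_nv_l\|\le C^{n-l}+C^n|q|^{S_n-S_l}\|v_n\|,\qquad|q|\le r.
\end{equation}

There are infinitely many $n$ with $S_{3n}\ge2S_n$. Otherwise we would have $3^jn\le S_{3^jn}\le2^jS_n$ for some $n$ and all $j$. From now on, $n$ tends to infinity through such values.

Apply \eqref{three} and \eqref{key} with $(n,3n)$ in place of $(l,n)$. This gives $\|K_{3n}v_n\|\le C^n$ on $|q|\le r_1$. The mean of $|\log|K_{3n}||$ on $|q|=r_1$ is $O(n)$, so the same is true of $\log^+\|v_n\|$. Since the latter function is subharmonic, \eqref{three} improves to
$$
\|v_n\|\le C^n,\qquad|q|\le r_2.
$$

Now fix $0<\delta<1$ and let $l=n-\lceil\delta n\rceil$. Since $x$ is normal and $\Ex d_1=\infty$, we have $(S_n-S_l)/n\to\infty$. So the last term of \eqref{key} tends to $0$ uniformly on $|q|\le r_2$. For large $n$ we get $\|K_nv_l\|\le C^{\delta n}$ on this disk, with $C$ independent of $\delta$. The first coordinate of $K_nv_l$ equals $1$ at $q=0$ and is divisible by $K_n$. By Jensen's formula, $K_n$ has at most $C\delta n$ zeros in $|q|\le r_3$. As $\delta$ is arbitrary, the number of these zeros is $o(n)$.

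Finally, fix $m$. By \eqref{cong}, \eqref{prod} and normality, $\frac1n\langle\log K_n\rangle_m\to\ell_m$. All zeros of $K_n$ have modulus at least $R_*$. So if we apply \eqref{PJ} to $K_n$ with radius $r_3$ and divide by $n$, the sum over the zeros disappears in the limit. We obtain $|\ell_m|\le Cr_3^{-m}$ for all $m$. Thus $L$ converges for $|q|<r_3$, which contradicts Proposition \ref{levy}.

Hence $R(x)\le R_*$. The opposite inequality holds by \cite{EO}, or by Theorem \ref{ma1}(i) and Lemma \ref{disk}. \qed

\end{document}
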